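\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corr}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\punkt}{\par\medskip\refstepcounter{subsubsection}\noindent{\bf\thesubsubsection.\ }}
\newcommand{\pf}{\par\noindent{\it Proof.\ }}
\newcommand{\epf}{\hfill$\square$\par\medskip}
\newcommand{\defn}{{\bf Definition.\ }}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

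\title{Complete hyperk\"ahler metrics on cotangent bundles of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $M$ be a complex manifold with a real-analytic K\"ahler form $\omega$. Kaledin \cite{K} and Feix \cite{F} proved that $\omega$ extends to a hyperk\"ahler metric near the zero section of $T^*M$, compatible with the canonical symplectic form and invariant under the fiberwise action of $U(1)$. The extension is essentially unique. Germs of such metrics thus depend on an arbitrary function on $M$. The local theory does not tell us for which $\omega$ the extension is defined on all of $T^*M$ and is complete.

For compact $M$ the essential case is that of a flag variety $G/P$. Indeed, if the metric is defined on $T^*M$ and the moment map of $U(1)$ is proper, then K\"ahler reduction at large levels shows that $T_M$ is nef (compare \cite{A}, where the idea is credited to Bielawski). If $M$ is also simply connected, it is Fano \cite{DPS}. It is then a flag variety by the Campana--Peternell conjecture, a proof of which has been announced in \cite{JL}. We will not use these results. Our subject is the other half of the question: which {\em metrics} on a flag variety have a complete extension?

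Homogeneous metrics do, by \cite{C,Kr,Biq,Kov}. They are not the only ones. The two-center Taub--NUT metric on $T^*\C P^1$ induces a sphere which is not round, and in higher dimensions there are abelian and non-abelian Taub--NUT deformations (see \cite{Hat}). These metrics collapse at infinity. The classification theorems known to us assume a large symmetry group \cite{Bi}, or real dimension four and finite energy \cite{SZ}, or conical asymptotics \cite{BF,Ko}. We prove a rigidity theorem which holds in every dimension and assumes nothing about curvature, volume growth or further symmetries.

\begin{thm}\label{th.1}
Let $M$ be a flag variety. The complete $U(1)$-invariant hyperk\"ahler metrics on the holomorphically symplectic manifold $T^*M$ depend on finitely many parameters. More precisely, once the K\"ahler class is fixed, such a metric is determined up to isomorphism by a point in a real vector space of dimension at most $h^0(M,T_M)+h^0(M,S^2T_M)$.
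\end{thm}

The parameters have a simple meaning. Let $\g=H^0(M,T_M)$. A K\"ahler class on $M$ defines a twisted cotangent bundle $\pi:Y\to M$, an affine bundle with a holomorphic symplectic form $\varpi$. The moment map identifies $Y$ with a closed coadjoint orbit in $\g^*$ (see \cite[\S1.4]{CG}). Every K\"ahler form $\omega$ in the class is the pull-back of $\varpi$ under a unique smooth section, whose image $M_\omega\subset Y$ we call the {\em graph} of $\omega$. The graphs of the homogeneous forms are the real orbits $Y\cap\fu^*$, where $\fu\subset\g$ is a compact real form.

Call a holomorphic function on $Y$ {\em quadratic} if it is a polynomial of degree at most $2$ on the fibers of $\pi$. Polynomials of degree at most $2$ on $\g^*$ are examples. Denote by $V_f$ the Hamiltonian vector field of a holomorphic function $f$.

\begin{thm}\label{th.2}
Let $\omega$ be a K\"ahler form on a flag variety $M$ whose Feix--Kaledin extension is a complete metric on $T^*M$. Then there exist a compact real form $\fu\subset\g$ and a quadratic function $H$ on $Y$, real on $Y\cap\fu^*$, such that the flow of $V_H$ exists for all complex times and
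$$
M_\omega=\exp(V_{iH})\,(Y\cap\fu^*).
$$
\end{thm}

In other words, $\omega$ is obtained from a homogeneous metric by running a quadratic Hamiltonian in imaginary time. (For imaginary time flows in K\"ahler geometry see \cite{BLU,MN}.) Compact real forms are conjugate, so Theorem~\ref{th.2} implies Theorem~\ref{th.1}. The degree cannot be lowered: by Subsection~\ref{TN}, every non-negative quadratic form in the moment map of a maximal torus occurs as $H$. We do not determine the exact set of quadratic functions that occur.

The proof starts from one observation. The twistor space is glued from two algebraic pieces by the antiholomorphic involution $\sigma$ of $Y$ which fixes $M_\omega$. A generating function $U$ of $\sigma$ can be computed by integrating the moment map along $\C^*$-orbits, and positivity of the moment map forces $U$ to grow at most quadratically. If $\varpi$ were exact, $U$ would be pluriharmonic, hence the imaginary part of a quadratic function. Since $\varpi$ is not exact, $dd^cU\neq0$, and most of the work is to show that this term is of lower order. The paper is organized as follows.
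\begin{itemize}
\item Section 1 collects standard facts from analysis.
\item In Section 2 we prove a sharp gradient estimate for the moment map and show that this map is proper.
\item Section 3 describes the twistor space and reduces Theorem~\ref{th.2} to a statement about $\sigma$, Theorem~\ref{main}.
\item In Section 4 we prove that algebraic functions grow at most exponentially with the distance. This is the estimate that controls $dd^cU$.
\item In Section 5 we construct the Hamiltonian, first on large balls and then globally.
\item In Section 6 we show that $\sigma$ becomes linear once the Hamiltonian flow is removed.
\end{itemize}

\section{Preliminary facts from analysis}

\subsection{Ricci-flat manifolds}

\punkt Let $X$ be a complete non-compact Ricci-flat manifold with a base point $o$. Put $r=1+\operatorname{dist}(o,\cdot)$ and $B_R=\{r<R\}$, where $R\geq2$. Denote by $\av f_R$ the mean value of $|f|$ on $B_R$. We write $a\ls b$ or $a=O(b)$ if $a\leq Cb$, resp.\ $|a|\leq Cb$. The constant may depend on the metric, but not on the point, the radius or the twistor parameter.

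\punkt We will use the following consequences of volume comparison, the mean value inequality, the Cheng--Yau gradient estimate and the Li--Yau heat kernel bounds (see \cite{Li}). None of them requires a lower bound on volume.
\begin{itemize}
\item[(F1)] If $f\geq0$ is subharmonic, then $\sup_{B_R}f\ls\av f_{2R}$. If $f$ is harmonic, then $\sup_{B_R}|\nabla f|\ls R^{-1}\sup_{B_{2R}}|f|$.
\item[(F2)] If $f$ is subharmonic, $\sup_{B_{4R}}f\leq a$ and $\sup_{B_R}f\geq-a$, then $\av{\Delta f}_R\ls a/R^2$.
\item[(F3)] If $|\Delta f|\leq\Delta h$ and $0\leq h\leq a$ on $B_{4R}$, then
$$
\sup\nolimits_{B_R}|f|+R\av{|\nabla f|^2}_R^{1/2}\ls a+\av f_{4R}.
$$
\item[(F4)] If $\av f_{4R}\leq aR^2$ and $\av{\Delta f}_{4R}\leq b$, then $|\nabla f|\leq C(a+b)R+e$ on $B_R$, where $\av e_R\ls bR$.
\item[(F5)] If $f\geq0$ and $\Delta f\ls1$ on $X$, and $f(o)=0$, then $\av f_R\ls R^2$.
\end{itemize}
For (F3), apply (F1) and Caccioppoli's inequality to $h\pm f$. For (F4), subtract the Green potential of $\Delta f$. Facts (F2) and (F5) follow from the lower bounds for the Green function and the heat kernel.

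\subsection{Hadamard's theorem}

\punkt Fix a smooth radial function $\kappa$ on $\C$, supported in $\frac12<|\zeta|<1$, with $\int\kappa=1$ and $\int|\zeta|^2\kappa=\int|\zeta|^4\kappa=0$.

\begin{lemma}\label{had}
Let $f,h$ be smooth real functions of a complex variable $t$ such that $0\leq-\Delta f\leq\Delta h$, $h\geq0$, and $f=O(|t|^2)$ at infinity.

{\rm(i)} If they are defined on $\C$ and $h\leq a(1+|t|)$, then for some $c_1,c_2\in\C$
$$
f=f(0)+\Im(c_2t^2+c_1t)+O\big(a(1+|t|)\log(2+|t|)\big).
$$
If $h\leq a\log^2(2+|t|)$, the error is $O(a\log^2(2+|t|))$.

{\rm(ii)} If they are defined for $|t|>\frac14$, with $h\leq a|t|$, $|f|\leq b|t|^2$ and $a\leq b$, then for $|t|\geq1$
$$
f=\Im(c_2t^2+c_1t)+O\big((a|t|+b)\log2|t|\big),\qquad
c_k=2i\int f(1/\zeta)\zeta^k\kappa+O(a).
$$
The constants in the error terms are absolute.
\end{lemma}

\pf This is Hadamard's factorization for subharmonic functions \cite[Ch.~4]{HK}. Jensen's formula for $h$ bounds the Riesz measure of $f$; in (ii) we use only its part in $|t|\geq\frac12$. Form the canonical potential of this measure. Take genus $0$ inside the unit disc and in the logarithmic case, and genus $1$ otherwise. The circular means of the absolute value of this potential are bounded by the stated errors, without the term $b$. The rest of $f$ is harmonic, of at most quadratic growth. In (i) it is a polynomial. In (ii) it is $\Im(c_2t^2+c_1t)$ plus a multiple of $\log|t|$ plus a bounded harmonic function. The last two terms are $O(b\log2|t|)$, and by the choice of $\kappa$ they do not contribute to the integrals. Finally, (F3) turns bounds in the mean into pointwise bounds.
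\epf

\section{The moment map}

\subsection{A gradient estimate}

\punkt From now on $M$ is a flag variety of dimension $n$, and $X=T^*M$ carries a complete $U(1)$-invariant hyperk\"ahler metric with $\omega_I|_M=\omega$ and $\omega_J+i\omega_K=\Omega=d\lambda$, where $\lambda$ is the tautological form. We take $o\in M$. Our convention is $dd^c=2i\partial\db$, so that $\Lambda dd^c=\Delta$. A function has {\em weight} $k$ if $f(tx)=t^kf(x)$ for $t\in U(1)$.

Let $\xi$ generate the $U(1)$-action, and let $\mu$ be its moment map, normalized so that $\xi=I\nabla\mu$ and $\mu|_M=0$. Then $\nabla\mu$ generates the real dilatations, and $\mu>0$ outside $M$. The Hessian $S$ of $\mu$ commutes with $I$. Since dilatations rescale $\omega_J$, we have $SJ+JS=J$. In particular $dd^c_J\mu=\omega_J$ and $\Delta\mu=2n$.

\begin{lemma}\label{grad}
We have $|\xi|^2\leq2\mu\leq r^2$. The function $\sqrt\mu$ is plurisubharmonic for $\pm J$.
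\end{lemma}

\pf The function $\mu+n(\rho^2-t^2)$ is harmonic on $X\times\R$ and positive for $|t|<\rho$. The Cheng--Yau estimate with $\rho^2=\mu(x)$ gives $|\xi|^2\ls\mu$.

Let $f=|\xi|^2/2$ and $m=\mu+\delta$, where $\delta>0$. By Lemma~\ref{proper} below, whose proof is independent, $F=\log f-(1+\eps)\log m$ attains its maximum for every $\eps>0$. Since $\nabla f=S\nabla\mu$, at the maximum point $e=\nabla\mu/|\nabla\mu|$ is an eigenvector of $S$ with eigenvalue $\alpha=(1+\eps)f/m$. Hence $e,Ie,Je,Ke$ have eigenvalues $\alpha,\alpha,1-\alpha,1-\alpha$.

Let $\Delta'$ be the trace of the Hessian over these four vectors. Since $\xi$ is Killing, $\operatorname{Hess}f(v,v)=|Sv|^2-\operatorname{Rm}(v,\xi,\xi,v)$. The curvature terms for $e,Ie$ add up to a bisectional curvature. Those for $Je,Ke$ add up to its negative, because $\operatorname{Rm}(Je,IJe)=-\operatorname{Rm}(e,Ie)$. Thus $\Delta'f=2\alpha^2+2(1-\alpha)^2$ and $\Delta'\mu=2$, so
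$$
0\geq\tfrac12f\Delta'F=(2\alpha-1)(\alpha-1)-\frac{\eps\alpha^2}{1+\eps}.
$$
As $\alpha$ is bounded, $\alpha\leq1+O(\eps)$. Therefore $f/m^{1+\eps}\leq(1+O(\eps))\delta^{-\eps}$ everywhere. Letting $\eps\to0$ and then $\delta\to0$ gives $|\nabla\mu|^2\leq2\mu$. So $\sqrt{2\mu}$ is $1$-Lipschitz, and $d\mu\wedge d^c_J\mu\leq2\mu\,dd^c_J\mu$, which is the last claim.
\epf

\subsection{Properness}

\punkt Let $\pi$ be the projection to $M$ and $\Theta=\pi^*\omega$. Integrating the identity $L_{\nabla\mu}\omega_I=dd^c\mu$ gives
\begin{equation}\label{phi}
dd^c\phi=\omega_I-\Theta,\qquad\text{where }\phi(p)=\int_{-\infty}^0\mu(e^sp)\,ds\geq0.
\end{equation}

\begin{lemma}\label{proper}
The function $\mu$ is proper.
\end{lemma}

\pf Fix a Hermitian norm $|p|$ on the fibers of $T^*M$. Since $\mu$ increases along rays, $\log^+|p|\ls\phi$, and $\av\phi_R\ls R^2$ by (F5). The bundle $T_M$ is globally generated, so $\log^+|p|$ is within a bounded distance of a non-negative plurisubharmonic function. By (F1), $\log|p|\ls r^2$.

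Suppose that $\mu$ is bounded on a ray $e^sp$. Then $\int|\xi|^2ds<\infty$, and Cauchy's inequality gives $r(e^sp)=o(\sqrt s)$. This is a contradiction. Thus $\mu$ increases to infinity on every ray, and it does so uniformly by compactness.
\epf

\section{The twistor space}

\subsection{The twisted cotangent bundle}

\punkt Let $Z=X\times\C$ be the twistor space with the fiber at infinity removed \cite{HKLR}. Its fiber $Z_\zeta$ is $X$ with a complex structure $I_\zeta$, where $I_0=I$. For $\zeta\neq0$ it carries the holomorphic symplectic form
$$
\varpi_\zeta=\frac{\Omega}{2\zeta}+\omega_I-\frac{\zeta\bar\Omega}{2}.
$$
Put $Y=Z_1=(X,-J)$ and $\varpi=\varpi_1$. We use the same metric, function $r$ and balls $B_R$ on all the fibers. The action $t(x,\zeta)=(tx,t\zeta)$ of $U(1)$ is holomorphic and preserves the forms $\varpi_\zeta$. The action of $-1$ on $X$ is an antiholomorphic involution $\sigma$ of $Y$, with $\sigma^*\varpi=\bar\varpi$ and fixed set $M$. The next lemma is a global form of Feix's description \cite{F}.

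\begin{lemma}\label{tw}
The action extends to $\C^*$, and $r(ty)\leq\max(|t|,|t|^{-1})\,r(y)$. It makes $Z$ a holomorphic vector bundle $\pi:Z\to M$, on which $\zeta$ is a linear function with kernel $Z_0=T^*M$.
\end{lemma}

\pf The generator $D$ of the real dilatations has $X$-component $-I_\zeta\xi$, of length at most $r$. This gives the first claim. Next,
\begin{equation}\label{Dmu}
D\mu=\frac{1-|\zeta|^2}{1+|\zeta|^2}\,|\xi|^2.
\end{equation}
As $\mu$ is proper, $ty$ approaches $M\times\{0\}$ when $t\to0$, for every $y\in Z$. All the weights in the normal bundle of $M\times\{0\}$ equal $1$. So the derivative of $t\mapsto ty$ at $t=0$ identifies $Z$ with this normal bundle: first near $M$, by linearization, and then everywhere, by equivariance.
\epf

\punkt We again write $\Theta=\pi^*\omega$, now on $Z$, and fix a norm $|y|$ on this bundle. Define maps $q:X\times\C^*\to Y$ and $\tau_\zeta:X\to Z_\zeta$ by
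$$
q(x,\zeta)=\zeta^{-1}(x,\zeta),\qquad\tau_\zeta(p)=p+(\pi(p),\zeta),
$$
where the sum is taken in the vector bundle $Z$. Put $q_\zeta=q(\cdot,\zeta)$ and $\tau=\tau_1$. Then $q(\tau_\zeta p)=\tau(p/\zeta)$. With Lemma~\ref{tw}, this gives
\begin{equation}\label{rp}
r(\tau p)\ls1+|p|.
\end{equation}

The relative form $2\zeta\varpi_\zeta$ is holomorphic of weight $1$ and equals $\Omega$ at $\zeta=0$. In bundle coordinates $(z,p,\zeta)$ it is therefore $\sum dp_j\wedge dz_j+\zeta\beta$, where $\beta$ is pulled back from $M$. Hence
\begin{equation}\label{tau}
\tau_\zeta^*\varpi_\zeta=\Omega/2\zeta+\Theta.
\end{equation}
So $Y$ is the twisted cotangent bundle of the Introduction, and the fixed set of $\sigma$ is the graph $M_\omega$. It also follows that $\tau_\zeta$ multiplies Riemannian volume by the constant $(1+|\zeta|^2)^{-2n}$.

\punkt\label{laurent} A {\em polynomial} is a holomorphic function on $Y$ which is polynomial on the fibers of $\pi$. We have $H^1(M,{\cal O})=H^1(M,T_M)=0$. Hence the polynomials of degree $\leq1$ form the Lie algebra $\g\oplus\C$, and every element of $H^0(M,S^2T_M)$ is the leading term of a quadratic function. Fix a norm $\|\cdot\|$ on the space of quadratic functions.

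The $(0,1)$-vectors of $I_\zeta$ are $\bar v_\zeta=\bar v+\zeta j\bar v$, where $j:T^{0,1}X\to T^{1,0}X$ is a parallel isometry. For a holomorphic function $f$ on $Y$, write $f\circ q=\sum f_k(x)\zeta^k$. The coefficient $f_k$ is harmonic of weight $-k$, and
\begin{equation}\label{rec}
\bar vf_{k+1}+(j\bar v)f_k=0.
\end{equation}
The function $f$ is a polynomial of degree $\leq d$ exactly when $f_k=0$ for $k<-d$, and then $f_{-d}$ is its leading term. For any function put $f^*=\overline{f\circ\sigma}$. In the holomorphic case $(f^*)_k=(-1)^k\overline{f_{-k}}$.

\subsection{A potential}

\punkt Let $E=\tau_*\nabla\mu$ be the fiberwise Euler field on $Y$ centered at $M_\omega$, and let $\theta=\iota_E\varpi$. By \eqref{tau}, $\theta$ is a $(1,0)$-form with $d\theta=\varpi-\Theta$. The field $E$ is not holomorphic, but $E\ell=\ell+O(\|\ell\|)$ for $\ell\in\g\oplus\C$.

Define a smooth function on $Z$ by
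$$
\psi(y)=\int_{-\infty}^0(\mu-|\xi|^2)(e^sy)\,ds,
$$
and let $\psi_\zeta$ be its restriction to $Z_\zeta$. Thus $\psi_0=\phi-\mu$. This function is closely related to the hyperholomorphic line bundle of Haydys \cite{Hay}, and the form
$$
\gamma=\frac{\lambda}{2\zeta}-\frac{\zeta\bar\lambda}{2}+i\mu\frac{d\zeta}{\zeta}
$$
comes from Hitchin's meromorphic connection on that bundle \cite{H}.

\begin{lemma}\label{psi}
We have $d\psi=\Im(\gamma-q^*\theta)$ on $X\times\C^*$. For $|\zeta|\leq1$,
$$
\Delta\psi_\zeta=-\Lambda(\Theta|_{Z_\zeta}),\qquad
\psi(y)+C\mu(y)\geq\int_{-\infty}^0\mu(e^sy)\,ds.
$$
If $\zeta$ moves with unit speed along a radius of the unit disc, then the $X$-component of $\tau_\zeta(p)$ has velocity $x'$ with $|x'|\ls r+|\nabla\psi_\zeta|$.
\end{lemma}

\pf Since $\iota_\xi\varpi_\zeta=i\lambda/2\zeta-d\mu+i\zeta\bar\lambda/2$, we have
\begin{equation}\label{qw}
q^*\varpi=\varpi_\zeta+i\frac{d\zeta}{\zeta}\wedge\iota_\xi\varpi_\zeta=\omega_I+d\gamma.
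\end{equation}
The first equality holds because both sides are $(2,0)$-forms which agree on the fibers and annihilate the generator of the action. So $\Im(\gamma-q^*\theta)$ is closed. It restricts to zero on $M\times\C^*$, hence it equals $d\psi'$ for a function $\psi'$ vanishing there. Since $\tau_0$ is the identity, the fiberwise differential of $\psi'$ stays bounded near $M$ as $\zeta\to0$. So $\psi'(e^sy)\to0$ as $s\to-\infty$.

Put $z=\lambda(D)/2\zeta$. The form $\iota_\xi\varpi_\zeta$ annihilates $I_\zeta\xi$, which means that $z+|\zeta|^2\bar z=-iD\mu$. By \eqref{Dmu}, $z=-i|\xi|^2/(1+|\zeta|^2)$, so $\gamma(D)=i(\mu-|\xi|^2)$. As $q_*D=0$, we get $D\psi'=\mu-|\xi|^2$, and $\psi'=\psi$.

On $Z_\zeta$ the form $\Im\gamma$ is dual to a combination of $J\nabla\mu$ and $K\nabla\mu$, which has no divergence. For a $(1,0)$-form $\alpha$, the divergence of $\Im\alpha$ is $-\Lambda\,d\operatorname{Re}\alpha$. This gives the formula for $\Delta\psi_\zeta$. For the inequality we need $\int|\xi|^2ds\ls\mu(y)$. This follows from \eqref{Dmu} where $|\zeta|\leq\frac12$, and from Lemma~\ref{grad} on the rest of the trajectory, which takes time at most $\log2$.

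For the last claim we may assume that $\zeta>0$. Differentiating the identity $q(\tau_\zeta p)=\tau(p/\zeta)$ with respect to real $\zeta$ gives
\begin{equation}\label{vel}
q_*(\zeta x'+\zeta\partial_\zeta)=-E.
\end{equation}
Contract with \eqref{qw} and restrict to the fiber. We get $\iota_{x'}(\zeta\varpi_\zeta)=\gamma-q^*\theta+\zeta\bar\lambda+i\,d\mu$. The left hand side is a $(1,0)$-form of length comparable to $|x'|$. Now take imaginary parts.
\epf

\subsection{Reduction to tame metrics}\label{TN}

\punkt For holomorphic $f$, the real vector field $V_f$ is defined by $\iota_{V_f}\varpi=df$, and $\{f,h\}=V_fh$. Let $\fa\subset\g\oplus\C$ be the space of holomorphic functions with $f_k=0$ for $|k|\geq2$. By Lemma~\ref{tw}, it contains every holomorphic function which is $O(r)$.

Let $\Gamma$ be the connected group of tri-holomorphic isometries of $X$ commuting with $U(1)$. It preserves $M$, so it is compact. The functions $k\in\fa$ with $k^*=k$ are the twistor forms of the hyperk\"ahler moment maps of its Killing fields \cite{HKLR}. Explicitly, $k\circ q=z/\zeta+m-\bar z\zeta$, where $z$ and $m$ are the moment maps for $\Omega/2$ and $\omega_I$.

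\medskip\noindent\defn The metric is {\em tame} if all the Killing fields of $\Gamma$ are bounded.

\medskip For a tame metric every element of $\fa$ is $O(r)$. The rest of the paper proves the following.

\begin{theorem}\label{main}
If the metric is tame, there is a $\Gamma$-invariant quadratic function $Q$ with $Q^*=-Q$ and $Q=O(r^2)$ such that $\Phi=\exp(-V_Q)\circ\sigma$ is the conjugation of $Y\subset\g^*$ with respect to a real form $\fu$ of $\g$.
\end{theorem}

Note that $|V_Q|\ls r$ by (F1), so the flow of $V_Q$ exists for all complex times.

\punkt {\it Theorem~\ref{main} implies Theorem~\ref{th.2}.} Let $k_1,\dots,k_l\in\fa$ be real Hamiltonians of a maximal torus $T\subset\Gamma$. The Taub--NUT deformation of $X$ is the hyperk\"ahler quotient of $X\times{\mathbb H}^l$ by $\R^l$, acting through $T$ and by translations (see \cite{Hat}). It is complete, and $T$ acts on it with bounded Killing fields. As a $U(1)$-manifold it is $X$, with the forms
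$$
\varpi'_\zeta=\varpi_\zeta+\sum dt_a\wedge d(k_a\circ q_\zeta),\qquad t_a=i(m_a-2\bar z_a\zeta).
$$

The complexified torus acts on $Z$. The map $y\mapsto\exp(\sum t_a(y)V_{k_a})y$ pulls $\varpi_\zeta$ back to $\varpi'_\zeta$ and is holomorphic along twistor lines. It is bijective, because along the imaginary directions of an orbit $(\Im t_a)$ is the gradient of a convex function. So it is an equivariant isomorphism of the new twistor space over $\C$ with $Z$. The new metric is therefore again of the type we consider, with the same $Y$ and the same $k_a$. At $\zeta=1$ we have $t_a\circ\sigma-\bar t_a=2ik_a\circ\sigma$, so the new involution is
$$
\sigma'=\exp\big(V_{i\sum k_a^2}\big)\circ\sigma.
$$

If $T$ is a maximal torus of the new group $\Gamma'$, then every Killing field of $\Gamma'$ is conjugate to a bounded one, and the new metric is tame. Otherwise repeat the construction with a larger torus. The process stops, since the rank is bounded by that of $\g$.

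Apply Theorem~\ref{main} to the final metric. Its function $Q$ Poisson commutes with all the $k_a$ used. Subtracting $i\sum k_a^2$ from it, we get $\sigma=\exp(2V_{iH})\circ\Phi$, where $H$ is quadratic, has a complete flow and satisfies $\overline{H\circ\Phi}=H$. Thus $\sigma=\exp(V_{iH})\circ\Phi\circ\exp(-V_{iH})$, and $M_\omega=\exp(V_{iH})(Y\cap\fu^*)$. In particular $Y\cap\fu^*$ is compact and non-empty. It is Zariski dense in $Y$, so the supremum over it is an invariant norm on $\fu$. Hence $\fu$ is compact.
\epf

\section{Growth of polynomials}

\subsection{First estimates}

\punkt Extend a basis $e_a$ of $\g$ to linear functions on $Z$, and let $v=\log(1+\sum|e_a|^2)$. This function is plurisubharmonic, and $v=2\log^+|y|+O(1)$ for $|\zeta|\leq1$. On $Y$ we have $Ev=O(1)$ and $V_\ell v=O(\|\ell\|)$ for $\ell\in\g$.

We need a second weight. Let $\cal L$ be very ample on $M$. Since $Y$ is affine, $\pi^*{\cal L}^{-1}$ is generated on $Y$ by finitely many algebraic sections. Homogenize them to their least common degree, and multiply by a basis of $H^0(M,{\cal L})$. We get homogeneous functions $f^{(j)}$ on $Z$ which have no common zeros outside $Z_0$ and do not all vanish on $Z_0$. For a large constant $C$, the function $w=C\log\sum|f^{(j)}|^2$ satisfies $dd^cw\geq\Theta$ on every fiber. By the Nullstellensatz,
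\begin{equation}\label{w}
w\ls1+v,\qquad-w\ls1+v+\log(1/|\zeta|)\qquad(|\zeta|\leq1).
\end{equation}

Let $T(R)$ be the supremum of $1+v$ over $B_R\times\{|\zeta|\leq1\}$, and let $\eps(R)=\sup_{\rho\geq R}T(\rho)/\rho^2$.

\begin{lemma}\label{first}
We have $\eps(R)\to0$. For $|\zeta|\leq1$,
$$
\av{\psi_\zeta}_R\ls R^2,\qquad\av{\Theta|_{Z_\zeta}}_R\ls\eps(R),\qquad\psi+w\ls r^2.
$$
\end{lemma}

\pf By Lemma~\ref{psi} and (F5), $\av{\psi_\zeta+C\mu}_R\ls R^2$. Since $\mu$ is proper, the same lemma gives $\psi+C\mu\geq av-C_a$ for every $a>0$. So (F1) applied to $v$ gives $T(R)=o(R^2)$. The bound for $\Theta$ follows from (F2) applied to $w$. The last bound is (F1) for the positive part of the subharmonic function $\psi_\zeta+w$.
\epf

\subsection{Comparison of the fibers}

\punkt We have no pointwise control of the maps $\tau_\zeta$. We control most of their trajectories instead, as is often done under Ricci curvature bounds (compare \cite{CN}).

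\begin{lemma}\label{move}
There is a constant $N$ with the following property. Fix a radius of the closed unit disc and a point $\zeta_0$ on it. For all $x\in B_R$ outside a subset of relative measure $O(\eps(R))$, the point $\tau_\zeta\tau_{\zeta_0}^{-1}(x)$ lies in $B_{NR}$ for every $\zeta$ on this radius.
\end{lemma}

\pf Apply (F4) to $\psi_\zeta$ on the balls $B_{2^jR}$. By Lemmas~\ref{psi} and~\ref{first}, the speed of a trajectory inside $B_{NR}$ is at most $C(r+R)+e_\zeta$, where $C$ does not depend on $N$ and $\av{e_\zeta}_{NR}\leq C_NR\eps(R)$. Take $N=4e^C$. By Gronwall's inequality, a trajectory can leave $B_{NR}$ only after the integral of $e_\zeta$ along it has exceeded $R$. The maps $\tau_\zeta$ distort volume by bounded factors, so Chebyshev's inequality finishes the proof.
\epf

\punkt\label{good}\defn A point $p\in X$ is {\em $R$-good} if $\tau_\zeta(p)\in B_R$ along all the radii of the unit disc, except for a set of directions of measure at most $\frac12$.

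\medskip Let $c=N^{-2}$. Apply Lemma~\ref{move} twice, first from $\zeta$ to $0$ and then from $0$ outwards, and use Fubini's theorem. We find that for $|\zeta|\leq1$, all the points of $B_{cR}\subset Z_\zeta$ outside a subset of relative measure $O(\eps(cR))$ have the form $\tau_\zeta(p)$ with $R$-good $p$.

\begin{lemma}\label{line}
Let $h$ be plurisubharmonic on $Y$, with $0\leq h\ls r$. If $p$ is $R$-good, then $h(\tau(tp))\ls R(1+|t|)$ for all $t\in\C$.
\end{lemma}

\pf Let $m(s)$ be the maximum of this subharmonic function on $|t|=s$. By \eqref{rp}, $\sup_{s\geq1}m(s)/s$ is finite. In the non-exceptional directions and for $|t|\geq1$, the point $\tau(tp)=q(\tau_{1/t}p)$ has $r\leq R|t|$. Poisson's formula on $|t|=2s$ gives $m(s)\leq CRs+\frac{3}{4\pi}m(2s)$. Divide by $s$ and take the supremum.
\epf

\begin{prop}\label{exp}
We have $v\ls r$ for $|\zeta|\leq1$. Thus $\eps(R)\ls1/R$.
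\end{prop}

\pf The function $\sqrt\mu$ is plurisubharmonic and proper on $Y$. Its maximum over the circle $\tau(tp)$, $|t|=s$, is convex in $\log s$, and it tends to infinity uniformly for $|p|=1$. Hence for every $p$
$$
\log|p|\ls1+\max_{|t|=1}\sqrt{\mu(\tau(tp))}.
$$
By Lemma~\ref{line}, $\log|p|\ls R$ for $R$-good $p$. So on every fiber $(v-CR)^+$ vanishes on $B_{2R}$ outside a subset of relative measure $O(\eps(R))$. By (F1), $T(R)\leq CR+C\eps(R)T(2R)$. For large $R$ we get $T(R)\leq CR+T(2R)/8$. Since $T(R)\ls R^2$, iteration gives $T(R)\ls R$.
\epf

From now on $R$ is a large power of $2$, and $c>0$ is a constant independent of $R$, which we will decrease finitely many times.

\begin{corr}\label{comp}
Let $f$ be quadratic. If $\|f\|\leq a$, and $|f\circ\tau|\leq a$ on $B_R$ outside a subset of relative measure $O(1/R)$, then $|f|\ls a$ on $B_{cR}\subset Y$. In particular, $\sup_{B_{cR}}|\ell|\ls\sup_{B_R}|\ell_{-1}|$ for $\ell\in\g$.
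\end{corr}

\pf The subharmonic function $\log^+(|f|/a)$ is $O(R)$ on $B_{R/N}$ by Proposition~\ref{exp}. By Lemma~\ref{move} it vanishes there outside a subset of relative measure $O(1/R)$. Apply (F1).
\epf

\subsection{Almost holomorphic functions of weight one}

\begin{lemma}\label{dbar}
Let $f$ be a smooth function of weight $1$ on $X=Z_0$ with $\av{\db f}_\rho\ls1$ for all $\rho$. Then there are $\ell^R\in\g$ with $\av{f-(\ell^R)_{-1}}_R\ls R$. They satisfy $|\ell^{2R}-\ell^R|\ls r$ on $B_{cR}\subset Y$, and $\|\ell^R\|\ls\log R$.
\end{lemma}

\pf We first solve $\db u=\alpha$, where $\alpha=\db f$, with $\av u_R\ls R$. On a Ricci-flat K\"ahler manifold the Laplacian on $(0,k)$-forms has no curvature term. So its heat kernel is dominated by the scalar one, and $\alpha_t=e^{t\Delta}\alpha$ is well defined. It is $\db$-closed, as one sees by cutting off $\alpha$. Put
$$
u_1=2\int_0^{R^2}\db^*\alpha_t\,dt,\qquad\beta=\alpha_{R^2},
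$$
so that $\db u_1=\alpha-\beta$. The Gaussian bounds for the scalar heat kernel and its gradient give $\av{u_1}_R\ls R$ and $|\beta|\ls(1+r/R)^{4n}$.

To solve $\db u_2=\beta$ we use a device of Berndtsson and Charpentier \cite{BC}. Let $\Xi=a(\phi+w)/R^2$, where $a$ is a large constant. By \eqref{phi}, $dd^c\Xi\geq a\omega_I/R^2$. On a sublevel set of $v$, take the solution of minimal norm in $L^2(e^{-\Xi-r/2R})$. Then $u_2e^{-r/2R}$ is orthogonal to the holomorphic functions in $L^2(e^{-\Xi})$, and H\"ormander's estimate \cite{D} applies to it. The term coming from $\db(r/2R)$ is absorbed when $a$ is large. Exhausting $X$, we get a global solution with
$$
\int|u_2|^2e^{-\Xi-r/R}\ls R^2\int|\beta|^2e^{-\Xi-r/R}.
$$

For small $\delta>0$ the function $e^{-\delta w}$ is locally integrable and homogeneous. Since $B_\rho\subset\{|p|\leq e^{C\rho}\}$, its mean on $B_\rho$ is at most $e^{C\rho}$. By H\"older's inequality and $\phi\geq0$, we get $\av{e^{-\Xi}}_\rho\leq e^{C\rho/R^2}$. So the right hand side above is $O(R^2\vol B_R)$. By Lemma~\ref{first}, $\Xi\ls1$ on $B_R$. Hence $\av{u_2}_R\ls R$.

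Replace $u=u_1+u_2$ with its component of weight $1$. Then $f-u$ is holomorphic of weight $1$, so it equals $(\ell^R)_{-1}$ for some $\ell^R\in\g$. Let $\ell=\ell^{2R}-\ell^R$. By (F1), $|\ell_{-1}|\ls R$ on $B_{R/2}$. Since $\ell_{-1}(tx)=t\ell_{-1}(x)$ and $r(tx)\leq tr(x)$ for $t\geq1$, we even have $|\ell_{-1}|\ls r$ there. So $\|\ell\|\ls1$, and Corollary~\ref{comp}, applied at every scale, gives $|\ell|\ls r$ on $B_{cR}$.
\epf

\section{The Hamiltonian}

\subsection{Approximation on a ball}

\punkt For a real function $u$ on $Y$, define $V_u$ by $\iota_{V_u}\varpi=2i\partial u$. Thus $V_f=V_{\Im f}$ for holomorphic $f$. The generating function mentioned in the Introduction is
$$
U=\psi_1+\psi_1\circ\sigma.
$$
By Lemma~\ref{psi} and $\sigma^*\lambda=-\lambda$, we have $\Im(\sigma^*\bar\theta-\theta)=dU$. Writing $E'=\sigma_*E$, we get
\begin{equation}\label{U}
\sigma^*\bar\theta-\theta=2i\partial U,\qquad E'=E+V_U,\qquad dd^cU=\sigma^*\Theta-\Theta.
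\end{equation}
Choose $C$ so that $w'=w+C(1+v)\geq0$ on $Y$, and let $W=w'+w'\circ\sigma$. Section 4 gives
$$
|U|\ls r^2,\qquad0\leq-dd^cU\leq dd^cW,\qquad0\leq W\ls r.
$$
By Lemma~\ref{psi} and (F4), we also have $|E|\leq CR+e$ on $B_R$, with $\av e_R\ls1$.

For functions on $Y$ depending on $R$, write $f\equiv f'$ if $\av{f-f'}_{cR}\ls R\log R$.

\begin{prop}\label{ball}
There are quadratic functions $Q_R$ and elements $\ell_R\in\g$, of norm $O(\log R)$ and of size $O(R^2)$ on $B_{cR}$, such that
$$
EQ_R\equiv2Q_R,\qquad U\equiv\Im(Q_R+\ell_R).
$$
Moreover, $Q_{2R}-Q_R$ lies in $\g$ and is $O(r)$ on $B_{cR}$.
\end{prop}

\pf {\em Step 1: the leading term.} Let $\tilde U=U\circ q$, $\tilde W=W\circ q$, and
$$
b_k(x)=2i\int\tilde U(x,\zeta)\zeta^k\kappa,\qquad k=1,2.
$$
The function $b_k$ has weight $k$ and is $O(r^2)$. Its Laplacian is dominated by that of $2\int\tilde W|\kappa|=O(r)$, so (F3) applies to it. Lemma~\ref{had}\,(ii), with $t=1/\zeta$, gives
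\begin{equation}\label{expan}
\tilde U=\Im(A\zeta^{-2}+b_1\zeta^{-1})+O\big((r/|\zeta|+r^2)\log(2/|\zeta|)\big)
\end{equation}
for $|\zeta|\leq1$, where $A=b_2+O(r)$.

As $\zeta\to+0$, the functions $\zeta^2\tilde U$ on $Z_\zeta$ converge to $\Im A$ locally uniformly. They are plurisuperharmonic, and they become plurisubharmonic after adding $\zeta^2\tilde W$, which tends to zero. So $\Im A$ is pluriharmonic on $X$. Since $A$ has weight $2$, and antiholomorphic functions on $X$ have no positive weights, $A$ is holomorphic. Thus $A\in H^0(M,S^2T_M)$, with $|A|\ls r^2$ and $|dA|\ls r$. Fix a quadratic function $P$ with leading term $A$.

{\em Step 2: the function $Q_R$.} Write $P\circ\tau=A+L+a$, where $L$ is linear and $a$ is constant on the fibers. By \eqref{tau}, $P\circ\tau$ is annihilated by the vectors $\bar v+v'$, where $\bar v\in T^{0,1}X$ and $v'$ is the vertical vector with $\iota_{v'}\Omega=-2\iota_{\bar v}\Theta$. The terms of degree one give $\bar vL=-v'A$. So $|\db L|\ls|\Theta|\,|dA|$, and $\av{\db L}_\rho\ls1$. By Lemma~\ref{dbar} there is $Q_R\in P+\g$ with
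$$
Q_R\circ\tau=A+L_R+a_R,\qquad\av{L_R}_R\ls R,\qquad|a_R|\ls\log R.
$$
The same lemma gives the claims about $\|Q_R\|$ and $Q_{2R}-Q_R$. Corollary~\ref{comp} gives $|Q_R|\ls R^2$ on $B_{cR}$.

Now $EQ_R-2Q_R=-(L_R+2a_R)\circ\tau^{-1}$. Its absolute value has integral $O(R\vol B_R)$ over $\tau(B_R)$. The rest of $B_{cR}$ has relative measure $O(1/R)$, and there the function is $O(R^2+Re)$. Hence $EQ_R\equiv2Q_R$.

{\em Step 3: the function $\ell_R$.} The $(0,1)$-part of $[\partial_\zeta,\bar v_\zeta]=j\bar v$ is $\bar\zeta\bar v_\zeta/(1+|\zeta|^2)$. Therefore
$$
\partial\db\tilde U(\partial_\zeta,\bar v_\zeta)=(1+|\zeta|^2)\,\partial_\zeta\Big(\frac{\bar v_\zeta\tilde U}{1+|\zeta|^2}\Big).
$$
By the moment conditions on $\kappa$, we have $\zeta(1+|\zeta|^2)\kappa=\partial_\zeta(\zeta^2\chi)$ for a radial function $\chi$ supported in $\frac12<|\zeta|<1$. Integrating by parts, we get for unit vectors $\bar v$
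$$
|\bar vb_1+(j\bar v)b_2|\ls\int|\chi|\,|\partial\db\tilde U(\partial_\zeta,\bar v_\zeta)|\ls\int|\chi|\,(\Delta_\zeta\tilde W)^{1/2}(\Delta_X\tilde W)^{1/2}.
$$
By (F2), the two Laplacians have means $O(\rho)$ and $O(1/\rho)$ on $B_\rho\times\operatorname{supp}\chi$. So the right hand side has mean $O(1)$ on $B_\rho$. By (F3), so does $|d(b_2-A)|$. Comparing with \eqref{rec} for $P$, we find that $\av{\db(b_1-P_{-1})}_\rho\ls1$.

By Lemma~\ref{dbar} and (F3), there is $P_R\in P+\g$ of norm $O(\log R)$ with $(P_R)_{-1}=b_1+O(R)$ on $B_{cR}$. Put $\ell_R=P_R-Q_R$. Both $b_1$ and $(Q_R)_{-1}$ are $O(R^2)$ on $B_{cR}$. By Corollary~\ref{comp}, so is $\ell_R$.

{\em Step 4: the remainder.} Let $f=U-\Im P_R$. For $x\in B_{cR}$ and $|\zeta|\leq1$, the maximum principle in $\zeta$ gives
$$
P_R\circ q=A\zeta^{-2}+(P_R)_{-1}\zeta^{-1}+O(R^2).
$$
With \eqref{expan}, this shows that $|f\circ q|\ls R^2\log R$ for $x\in B_{cR}$ and $|\zeta|=1/R$.

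Let $p$ be $cR$-good. By Lemma~\ref{line} applied to $W$, and by Lemma~\ref{had}\,(i),
$$
f(\tau(tp))=\Im(c_1t)+O\big(R(1+|t|)\log(2+|t|)\big).
$$
There is no term in $t^2$, since $U$ and $\Im P_R$ have the same leading term. On the circle $|t|=R$ the left hand side is $O(R^2\log R)$ in all the non-exceptional directions. So $|c_1|\ls R\log R$, and $|f(\tau p)|\ls R\log R$. By \ref{good}, after decreasing $c$ this covers $B_{cR}$ up to a subset of relative measure $O(1/R)$. On that subset $|f|\ls R^2$. Hence $f\equiv0$.
\epf

\subsection{Commutation relations}

\punkt We record three rules for the relation $\equiv$. First, if $f$ is holomorphic and $f\equiv0$, then $f=O(R\log R)$ pointwise on $B_{cR}$, and $Ef\equiv E'f\equiv0$. Second, (F3) gives $\av{\nabla(U-\Im P_R)}_{cR}\ls\log R$. So by \eqref{U},
\begin{equation}\label{EE}
E'f-Ef\equiv\{P_R,f\}
\end{equation}
for holomorphic $f$ of size $O(R^2)$ on $B_{cR}$. Third, $E'(f^*)=(Ef)^*$.

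Since $U\circ\sigma=U$, we have $\Im(P_R+P_R^*)\equiv0$. The value of $P_R$ at $o$ is $O(\log R)$, so $P_R^*\equiv-P_R$. Now $EP_R\equiv2P_R-\ell_R$, hence $E'P_R\equiv2P_R+\ell_R^*$. By \eqref{EE} these agree. Therefore
\begin{equation}\label{real}
\ell_R^*\equiv-\ell_R,\qquad Q_R^*\equiv-Q_R.
\end{equation}

\begin{lemma}\label{comm}
Let $m=m_R\in\g\oplus\C$ have norm $O(\log R)$ and size $O(R^2)$ on $B_{cR}$, and assume that $m^*\equiv-m$. Then $\{Q_R,m\}\equiv\{\ell_R,m\}\equiv0$.
\end{lemma}

\pf We have $Em\equiv m$ and $E'm\equiv-(Em)^*\equiv m$. So $\{P_R,m\}\equiv0$ by \eqref{EE}. Let $b=\{Q_R,m\}$. Then $b\equiv-\{\ell_R,m\}$, which is an element of $\g$ of norm $O(\log^2R)$. Hence $Eb\equiv b$.

Extend the bracket to smooth functions by using $\partial$ in place of $d$. Since $\partial\theta=\varpi$, we have $E\{f,h\}=\{Ef,h\}+\{f,Eh\}-\{f,h\}$. Applying this to $b$ gives $Eb=2b+\{\delta_1,m\}+\{Q_R,\delta_2\}$, and therefore
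$$
b=\delta_0-\{\delta_1,m\}-\{Q_R,\delta_2\},\qquad\text{where }\delta_0\equiv\delta_1\equiv\delta_2\equiv0.
$$
Let $\eta=(1-r/cR)^+$ and $\Sigma=\sup\eta^{4n+1}|b|$. Multiply the last equation by $\eta^{4n+2}\bar b$ and integrate by parts. The $(1,0)$-parts of $V_m$ and $V_{Q_R}$ have no divergence, have length $O(R)$ and annihilate $\bar b$. So $\av{\eta^{4n+2}|b|^2}_{cR}\ls\Sigma R\log R$. The mean value inequality on balls of radius comparable to $\eta R$ bounds $\Sigma^2$ by a multiple of the left hand side. Hence $\Sigma\ls R\log R$, and $b\equiv0$.
\epf

\subsection{Passage to the limit}

\begin{prop}\label{global}
Assume that the metric is tame. There is a $\Gamma$-invariant quadratic function $Q$ with $Q^*=-Q$ and $Q=O(r^2)$ such that $m_R=Q-Q_R$ satisfies
$$
EQ\equiv2Q-m_R,\qquad U\equiv\Im(Q+\ell_R-m_R),\qquad\{Q,\ell_R\}\equiv\{Q,m_R\}\equiv0.
$$
\end{prop}

\pf Let $d^{(j)}=Q_{2^{j+1}}-Q_{2^j}\in\g$. It is $O(r)$ on $B_{c2^j}$. Cauchy's estimate on a circle $|\zeta|\sim2^j$ shows that its Laurent coefficient $d^{(j)}_2$ is $O(2^{-j})$ on $B_2$.

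Suppose that $\ell\in\g$ has $\ell_2=0$ on $B_2$. Then $\ell_2=0$ everywhere. By \eqref{rec} the higher coefficients vanish too, since $X$ has no holomorphic functions of negative weight. So $\ell\in\fa$. As $\g$ is finite-dimensional, we can write
$$
d^{(j)}=k^{(j)}+e^{(j)},\qquad k^{(j)}\in\fa,\qquad\|k^{(j)}\|\ls1,\qquad\|e^{(j)}\|\ls2^{-j}.
$$
By tameness $|k^{(j)}|\ls r$ on $Y$, so $|e^{(j)}|\ls r$ on $B_{c2^j}$.

Put $Q=Q_{2^{j_0}}+\sum_{j\geq j_0}e^{(j)}$. For $R=2^l$,
$$
m_R=\sum_{j\geq l}e^{(j)}-\sum_{j_0\leq j<l}k^{(j)},\qquad\text{so }\|m_R\|\ls\log R.
$$
By Proposition~\ref{exp}, for $j\geq l$ we have $|e^{(j)}|\ls\min(R,2^{-j}e^{CR})$ on $B_{cR}$. Summing, $|m_R|\ls R^2$ on $B_{cR}$. Hence $Q=O(r^2)$ on all of $Y$.

The function $Q_R+Q_R^*$ is $O(R\log R)$ on $B_{cR}$, and $m_R$ is within $O(1/R)$ of $\fa$. Letting $R\to\infty$ in Cauchy's estimates, we see that the Laurent coefficients of $Q+Q^*$ with $|k|\geq2$ vanish. So $Q+Q^*\in\fa$. Further, elements of $\Gamma$ move points by a bounded distance, so they change $Q$ by holomorphic functions of size $O(r)$, that is, by elements of $\fa$.

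Replace $Q$ with the $\Gamma$-average of $(Q-Q^*)/2$. This adds one fixed element of $\fa$ to $Q$ and to every $m_R$, so the bounds persist. By \eqref{real} we now have $m_R^*\equiv-m_R$. Lemma~\ref{comm}, applied to $m_R$ and to $\ell_R$, gives the commutation relations. The other two relations restate Proposition~\ref{ball}.
\epf

\section{The proof of Theorem~\ref{main}}

\subsection{Removing the flow}

\punkt Let $Q$ be as in Proposition~\ref{global}, and let $\Psi_t=\exp(-tV_Q)$. These maps preserve volume, and $r\circ\Psi_t\ls r$ for $|t|\leq1$. Since $Q^*=-Q$, the map $\Phi=\Psi_1\circ\sigma$ is an antiholomorphic involution, and $\Phi^*\varpi=\bar\varpi$. Write $f^\Phi=\overline{f\circ\Phi}$. We have to prove that $\g^\Phi=\g$.

Cartan's formula gives $\Im\frac{d}{dt}\Psi_t^*\theta=d\,\Im(EQ-Q)\circ\Psi_t$. Put
$$
u=\Big(U-\int_0^1\Im(EQ-Q)\circ\Psi_t\,dt\Big)\circ\sigma.
$$
From \eqref{U} we obtain
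\begin{equation}\label{u}
\Phi^*\bar\theta-\theta=2i\partial u,\qquad\Phi_*E=E+V_u,\qquad dd^cu=\Phi^*\Theta-\Theta.
\end{equation}
Since $\Phi$ is an involution, the first equation implies that $u\circ\Phi=u$. The last one gives $0\leq-dd^cu\leq dd^c(w'+w'\circ\Phi)$, and $w'+w'\circ\Phi\ls r$.

By Proposition~\ref{global}, $m_R\circ\Psi_t\equiv m_R$ and $\ell_R\circ\Psi_t\equiv\ell_R$. So the integral in the definition of $u$ is $\equiv\Im(Q-m_R)$, and $u\circ\sigma\equiv\Im\ell_R$. With \eqref{real} and (F3), this gives pointwise on $B_{cR}$
\begin{equation}\label{ul}
u=\Im\ell_R+O(R\log R)=\Im\ell_R\circ\Phi+O(R\log R).
\end{equation}

\punkt Let $h=v\circ\Phi$. This function is plurisubharmonic, and $0\leq h\ls r$. For any $\ell\in\g$, put $u'=u-\Im\ell\circ\Phi$. Then \eqref{u} reads $E=\Phi_*(E+V_\ell)-V_{u'}$. Hence
$$
|Eh|\ls1+\|\ell\|+|V_{u'}h|.
$$
Let $\zeta=e^{-s}$ with $s\geq0$, and put $h_s=h\circ q_\zeta$, $u'_s=u'\circ q_\zeta$. The Poisson tensor of $\varpi_\zeta$ has length $O(\zeta)$. So \eqref{vel} and Lemma~\ref{psi} give
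$$
|\partial_sh_s|\ls1+\|\ell\|+e^{-s}\big(r+|\nabla\psi_\zeta|+|\nabla u'_s|\big)\,|\nabla h_s|.
$$
The function $h_s$ is subharmonic, while $u'_s$ and $\psi_\zeta$ are superharmonic. By Lemma~\ref{first} and \eqref{w}, $|\psi_\zeta|\ls r^2+s$. Let $a(s,\rho)=\av{h_s}_\rho$. Using (F1), (F3) and Cauchy's inequality, we arrive at
\begin{equation}\label{key}
|\partial_sa(s,\rho)|\ls1+\|\ell\|+e^{-s}\Big(1+s+\rho^{-2}\sup_{B_{4\rho}}|u'_s|\Big)a(s,8\rho).
\end{equation}
The element $\ell$ may be chosen differently for each $s$ and $\rho$. We will use this inequality twice.

\subsection{The involution $\Phi$ is algebraic}

\begin{lemma}\label{log2}
We have $h\ls(1+v)^2$ on $Y$.
\end{lemma}

\pf In \eqref{key} take $\ell=\ell_R$, where $R$ is comparable to $\rho e^s$ and $q_\zeta(B_{4\rho})\subset B_{cR}$. By \eqref{ul},
$$
|\partial_sa(s,\rho)|\ls s+\log\rho+\Big((1+s)e^{-s}+\frac{s+\log\rho}{\rho}\Big)a(s,8\rho).
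$$
Fix a large $s_0$, and let $\alpha(s)=\sup_{\rho\geq s_0^2}a(s,\rho)/\rho$. Since $h\ls r$, we have $\alpha(s)\ls e^s$. For $s\leq s_0$ and $\rho\geq s_0^2$ we have $(s+\log\rho)/\rho\ls1/s_0$. So
$$
\alpha(s)\ls1+\int_0^s\big((1+t)e^{-t}+1/s_0\big)\alpha(t)\,dt\qquad(s\leq s_0).
$$
Gronwall's inequality gives $\alpha(s_0)\ls1$. By (F1), $h_{s_0}\ls s_0^2$ on any fixed ball. If $|p|=e^{s_0}$ and $\zeta=e^{-s_0}$, then $\tau(p)=q(\tau_\zeta(\zeta p))$, and $\tau_\zeta(\zeta p)$ lies in a fixed ball. So $h(\tau p)\ls s_0^2$.
\epf

\begin{lemma}\label{alg}
There is $\ell\in\g$ such that $u=\Im\ell+O((1+v)^2)$ and $\ell+\ell^\Phi$ is constant. All the functions in $\g^\Phi$ are polynomials.
\end{lemma}

\pf By \eqref{rp} and \eqref{ul}, $|u(\tau p)|\ls|p|\log|p|$ for large $|p|$. By Lemma~\ref{log2}, $w'+w'\circ\Phi\ls(1+v)^2$. So the logarithmic case of Lemma~\ref{had}\,(i) gives
$$
u(\tau(tp))=\Im(c_1(p)t)+O\big(\log^2(2+|t|)\big),
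$$
uniformly for $|p|=1$. As in Step~1 of Proposition~\ref{ball}, the homogeneous extension of $c_1$ is holomorphic on $X$. Let $\ell\in\g$ have leading term $c_1$. This gives the first claim.

Since $u\circ\Phi=u$, Lemma~\ref{log2} gives $\Im(\ell+\ell^\Phi)=O((1+v)^4)$. By Liouville's theorem $\ell+\ell^\Phi$ is constant on the fibers of $\pi$, hence constant.

For this $\ell$ we therefore have $u'=O((1+v)^2)$. Apply \eqref{key} again, now with $\ell$ and $\rho$ fixed. We get $|\partial_sa(s,\rho)|\ls1+(1+s)^4e^{-s}$, so $a(s,\rho)\ls1+s$. As before, this means that $h\ls1+v$. Thus the holomorphic functions in $\g^\Phi$ grow polynomially on the fibers of $\pi$.
\epf

\subsection{The involution $\Phi$ is linear}

\punkt Let $F\in\g^\Phi$ be non-zero, of degree $d\geq1$. Put $u''=u-\Im\ell$. By \eqref{u},
$$
EF+\{\ell,F\}+V_{u''}F=(\Phi_*E)F=F+O(1).
$$
Pull this back by $q_\zeta$, multiply by $\zeta^d$ and let $\zeta\to+0$. On a fixed ball the third term is $O(\zeta\,|\nabla(u''\circ q_\zeta)|)$, which tends to zero in the mean by (F3) and Lemma~\ref{alg}. The action of $\ell$ preserves the filtration by degree. So in the limit
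\begin{equation}\label{eig}
\ell\cdot F_{-d}=(1-d)F_{-d},
\end{equation}
where the dot denotes the action of $\g$ on functions on $X$.

\punkt By Lemma~\ref{alg}, $\ell$ lies in $\g^\Phi\oplus\C$. So $\{\ell,\cdot\}$ is an inner derivation of the semisimple Lie algebra $\g^\Phi$, and its trace is zero. Applying \eqref{eig} to eigenvectors, we see that every eigenvalue has the form $1-d\leq0$. Hence all the eigenvalues vanish, and the derivation is nilpotent. Then \eqref{eig} forces $d=1$ for every $F$.

Thus $\g^\Phi\subset\g\oplus\C$. Taking commutators, we get $\g^\Phi=\g$. So $f\mapsto f^\Phi$ is an antilinear involution of the Lie algebra $\g$, and $\Phi$ is the conjugation with respect to its fixed real form $\fu$. This proves Theorem~\ref{main}, and with it Theorems~\ref{th.1} and~\ref{th.2}.
\epf

\end{document}
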